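\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[a4paper,tmargin=40mm,bmargin=35mm,hmargin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Setting}[Theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
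\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kF}{\mathfrak{F}}
\newcommand{\tP}{\widetilde{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title[Exact direct products and projective objects]{Exact direct products and projective objects in Grothendieck categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all Grothendieck categories in which direct products are exact. They are the quotients of Grothendieck categories with a projective generator by bilocalizing subcategories, and each of them is presented by a ring, an idempotent ideal, and families of orthogonal idempotents. This extends Roos' structure theorem to categories that need not satisfy Ab6. We also prove that a Grothendieck category has enough projectives if and only if epimorphisms are stable under transfinite inverse composition. The same criterion holds for locally presentable abelian categories and for Grothendieck topoi. The proofs use Artin gluing and long inverse systems of projective morphisms.
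\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every Grothendieck category has exact direct sums and enough injectives. The dual properties are much more restrictive. For a Grothendieck category $\cG$, each of the following conditions implies the next:
\begin{itemize}
\item $\cG$ is equivalent to the category $\Mod R$ of right modules over a ring $R$.
\item $\cG$ has enough projectives.
\item Direct products in $\cG$ are exact, that is, $\cG$ satisfies Ab4*.
\end{itemize}
Kanda \cite{Kan19} showed that if $X$ is a divisorial noetherian scheme and $\QCoh X$ satisfies Ab4*, then $X$ is affine, so the three conditions coincide in that case. In general they differ. Roos found a nonzero Grothendieck category satisfying Ab4* whose only projective object is zero (\cite[Example~4.2]{Roo06}), and further examples, answering questions of Cuadra--Simson and Djament, were recently given in \cite{MPSV25,Kan26}. This leaves two basic questions. Which Grothendieck categories satisfy Ab4*? What must be added to Ab4* in order to obtain enough projectives?

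Both questions have been studied under Grothendieck's distributivity condition Ab6:
\begin{itemize}
\item The Grothendieck categories satisfying Ab6 and Ab4* are the quotient categories of $\Mod R$ by $\Mod(R/I)$, where $I$ is an idempotent ideal of a ring $R$ (Roos \cite{Roo65}).
\item Such a quotient has enough projectives exactly when $I$ is the trace of a projective module (Martini--Parra--Saor\'{\i}n--Virili \cite[Theorem~5.7]{MPSV25}). These ideals were characterized by Whitehead \cite{Whi80}.
\end{itemize}
Roos' theorem is a main tool of \cite{Kan19,MPSV25}, and its non-additive versions \cite{ARV01,Vit01} also assume a form of Ab6. However, Ab6 does not follow from Ab4*, or even from having enough projectives (Example~\ref{ex:Q}). To our knowledge, outside Ab6 only special classes have been described, such as the spectral categories of Gabriel and Oberst \cite{GO66}.

We answer both questions for arbitrary Grothendieck categories. Fix a commutative ring $k$; the choice $k=\bbZ$ imposes no restriction. Categories and functors in the next two statements are $k$-linear.

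\begin{Theorem}[Theorem~\ref{thm:structure}]\label{intro:structure}
For a Grothendieck category $\cG$, the following are equivalent:
\begin{enumerate}
\item $\cG$ has exact direct products.
\item $\cG$ is equivalent to $\cH/\cX$, where $\cH$ is a Grothendieck category with a projective generator and $\cX\subset\cH$ is a bilocalizing subcategory.
\item $\cG$ is a retract, by colimit-preserving functors, of a Grothendieck category with a projective generator.
\item $\cG$ is equivalent to the quotient of $\Mod R$ by the subcategory of modules $M$ such that $MI$ is $\kF$-torsion, for some admissible triple $(R,I,\kF)$.
\end{enumerate}
In \textup{(2)}, one can always arrange that $\cX$ is equivalent to $\Mod k$.
\end{Theorem}

An admissible triple consists of an algebra $R$, an idempotent ideal $I$, and a compatible Gabriel filter $\kF$ that has a basis of right ideals generated by orthogonal idempotents (Definition~\ref{def:triple}). The categories in Roos' theorem are obtained by taking $\kF=\{R\}$. Over a field, the last assertion says that a category with exact direct products acquires enough projectives when a single simple object is adjoined in a suitable way.

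\begin{Corollary}[Corollary~\ref{cor:tensor}]
If two Grothendieck categories have exact direct products, then so does their tensor product.
\end{Corollary}

For the second question, define a \emph{tower} of length $\lambda$ to be an inverse system $(X_\xi)_{\xi\le\lambda}$, indexed by ordinals, in which each $X_{\xi+1}\to X_\xi$ is an epimorphism and $X_\eta=\varprojlim_{\xi<\eta}X_\xi$ at nonzero limit ordinals. Under Ab4*, the morphism $X_\omega\to X_0$ is an epimorphism; this is the Mittag-Leffler theorem of \cite[Section~3]{Roo06}. We show that its transfinite form is exactly what is needed. Thus having enough projectives is itself an exactness property of limits.

\begin{Theorem}[Theorem~\ref{thm:projective}]\label{intro:projective}
Let $\cC$ be a locally presentable abelian category \textup{(}for example, a Grothendieck category\textup{)} or a Grothendieck topos.
\begin{enumerate}
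\item $\cC$ has enough projectives if and only if $X_\lambda\to X_0$ is an epimorphism for every tower.
\item For every object $X$, the union of the images of all morphisms from projective objects to $X$ is the smallest subobject of the form $\Img(X_\lambda\to X_0)$, where $(X_\xi)_{\xi\le\lambda}$ is a tower with $X_0=X$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Theorem~\ref{intro:projective} is a counterpart of Grothendieck's theorem on injectives (\cite[Th\'eor\`eme~1.10.1]{Gro57}). His proof uses a smallness argument to show that the colimit of a long chain is injective, and the dual smallness property is not available here. We instead extract small projective objects from a long inverse system. No fixed bound on the length of the towers works for all categories (Example~\ref{ex:length}).
\end{Remark}

\section{Towers and projective effacements}

\subsection{Preliminaries}

\begin{Convention}\leavevmode
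\begin{enumerate}
\item Limits and colimits are small, modules are right modules, and $fg$ means $f\circ g$. The direct sum of copies of $X$ indexed by a set $A$ is denoted by $X^{(A)}$.
\item Our reference for locally presentable categories is \cite{AR94}. They include Grothendieck categories and Grothendieck topoi. Such a category is complete, cocomplete, and well-powered, it has a generating set, and each of its objects is $\kappa$-presentable for all sufficiently large regular cardinals $\kappa$.
\end{enumerate}
\end{Convention}

\begin{Definition}
A functor $Q\colon\cH\to\cG$ between Grothendieck categories is a \emph{quotient functor} if it is exact and has a fully faithful right adjoint, which we denote by $Q_*$.
\end{Definition}

\begin{Remark}\label{rem:quotient}
We use the following standard facts; see \cite[Chapter~III]{Gab62} and \cite[Chapters~VI and~X]{Ste75}.
\begin{enumerate}
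\item A quotient functor $Q$ induces an equivalence $\cH/\Ker Q\simeq\cG$. The kernels of quotient functors are the \emph{localizing} subcategories, that is, the full subcategories closed under subobjects, quotients, extensions, and direct sums. The kernel is called \emph{bilocalizing} if $Q$ also has a left adjoint $L$. In that case $QL\cong1$.
\item A composite of quotient functors is a quotient functor.
\item For an idempotent $\varepsilon$ of a ring $R$, the functor $\Mod R\to\Mod\varepsilon R\varepsilon$, $M\mapsto M\varepsilon$, is a quotient functor.
\item (Gabriel--Popescu \cite{PG64}) If $U$ is a generator of $\cG$, then $\Hom(U,-)$ is right adjoint to a quotient functor $\Mod\End(U)\to\cG$.
\item A \emph{Gabriel filter} of $R$ is a set of right ideals of the form $\kF=\{\ka\mid R/\ka\in\cT\}$, where $\cT\subset\Mod R$ is localizing. A module belongs to $\cT$ if and only if the annihilator of each element belongs to $\kF$. Such a module is called \emph{$\kF$-torsion}.
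\end{enumerate}
\end{Remark}

Condition Ab6 plays no role in our proofs. The following familiar category shows that it can fail in quite ordinary situations.

\begin{Example}\label{ex:Q}
Consider sheaves of abelian groups on $\bbQ$ with its usual topology. Every open cover of an open subset $U$ has a refinement by disjoint open subsets. Hence the sheaves $\bbZ_U$, extended by zero, form a generating set of projective objects.

If Ab6 held, then by \cite[Theorem~1]{Roo67} the constant sheaf $\bbZ_{\bbQ}$ would have a nonzero subsheaf $L$ such that every directed family of subsheaves with sum $\bbZ_{\bbQ}$ has a member containing $L$. The stalks of $L$ are nonzero on some nonempty open and closed set $V$. Taking the families $\{\bbZ_{U_i}\}$ given by directed open covers of $\bbQ$, we would find that $V$ is compact, which is impossible.
\end{Example}

\subsection{Towers}

\begin{Setting}\label{set:C}
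In this subsection, $\cC$ is a locally presentable abelian category or a Grothendieck topos, and $\cU$ is a generating set. In both cases morphisms have images, epimorphisms are stable under pullback, and for every $X$ the canonical morphism
\[
\cU[X]:=\coprod_{U\in\cU}\ \coprod_{U\to X}U\longrightarrow X
\]
is an epimorphism.
\end{Setting}

\begin{Definition}\leavevmode
\begin{enumerate}
\item An inverse system $(X_\xi)_{\xi\le\lambda}$ is \emph{continuous} if $X_\eta\to\varprojlim_{\xi<\eta}X_\xi$ is an isomorphism for each nonzero limit ordinal $\eta\le\lambda$. It is a \emph{tower} if moreover each $X_{\xi+1}\to X_\xi$ is an epimorphism. We then call $X_\lambda\to X_0$ a \emph{tower morphism}.
\item A morphism $X\to Y$ is \emph{projective} if it factors through every epimorphism onto $Y$.
\end{enumerate}
\end{Definition}

\begin{Remark}
By pulling back epimorphisms, one sees that $gfh$ is projective whenever $f$ is, and that an object is projective if and only if its identity morphism is. A morphism out of a coproduct is projective if all its components are.
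\end{Remark}

\begin{Lemma}\label{lem:tower}\leavevmode
\begin{enumerate}
\item Tower morphisms are stable under pullback.
\item If $(X_\xi)_{\xi\le\lambda}$ is continuous and each $X_{\xi+1}\to X_\xi$ is a tower morphism, then so is each $X_\lambda\to X_\xi$. In particular, tower morphisms are closed under composition.
\item For a family of tower morphisms with target $X$, the morphism from their fiber product to $X$ is a tower morphism.
\item A morphism from a projective object to $X$ factors through every tower morphism with target $X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Pullback preserves epimorphisms and inverse limits.

(2) Concatenate the towers. Each limit index of the resulting system is a limit index of one of the towers or a supremum of junction points, so the system is continuous.

(3) Index the family by an ordinal $\lambda$, and let $X_\xi$ be the fiber product over $X$ of the members with index less than $\xi$. Apply (1) and (2).

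(4) Construct compatible lifts by transfinite induction.
\end{proof}

\begin{Lemma}\label{lem:fiber}
For every object $X$, there is a set of epimorphisms onto $X$ whose fiber product $X'\to X$ is a projective morphism.
\end{Lemma}

\begin{proof}
Take all subcoproducts of $\cU[X]$ that map epimorphically to $X$. Given an epimorphism $Z\to X$, consider the subcoproduct indexed by the morphisms $U\to X$ that lift to $Z$. It belongs to our set, since $\cU[Z]\to Z\to X$ is an epimorphism, and its morphism to $X$ factors through $Z$.
\end{proof}

\begin{Definition}
By Lemma~\ref{lem:tower}~(3) and well-poweredness, there is a smallest subobject of $X$ that is the image of a tower morphism. We denote it by $\tau(X)$. The union of the images of all morphisms from projective objects to $X$ is denoted by $\tr(X)$.
\end{Definition}

\begin{Lemma}\label{lem:step}
For every object $X$, there is a tower morphism of the form $\cU[Y]\to X$ whose image is $\tau(X)$ and such that the induced morphism $\cU[Y]\to\tau(X)$ is projective.
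\end{Lemma}

\begin{proof}
Choose a tower morphism $X'\to X$ with image $\tau(X)$. By Lemmas~\ref{lem:fiber} and~\ref{lem:tower}~(3), there is a projective tower morphism $Y\to X'$. The composite $\cU[Y]\to Y\to X'\to X$ is a tower morphism with image contained in $\tau(X)$, hence equal to $\tau(X)$. The induced morphism to $\tau(X)$ factors through $Y\to X'$, so it is projective.
\end{proof}

\subsection{Projective effacements}

A \emph{projective effacement} of $X$ is an epimorphism onto $X$ that is a projective morphism. The next proposition is known. We include the short proof.

\begin{Proposition}[{\cite[Section~1.10]{Gro57}, \cite[Corollary~1.4 and Section~3]{Roo06}}]\label{prop:effacement}
A Grothendieck category satisfies Ab4* if and only if every object has a projective effacement. In this case, for every tower of length $\omega$, all the morphisms $X_\omega\to X_n$ are epimorphisms.
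\end{Proposition}

\begin{proof}
The morphism in Lemma~\ref{lem:fiber} is a pullback of a direct product of epimorphisms along a diagonal. Under Ab4* it is therefore a projective effacement. Conversely, if $M_i\to N_i$ are epimorphisms, a projective effacement of $\prod_iN_i$ factors through $\prod_iM_i\to\prod_iN_i$, so the latter is an epimorphism.

Let $t_n\colon X_{n+1}\to X_n$ be epimorphisms and choose projective effacements $f_n\colon Y_n\to X_n$. There are $g_n\colon Y_n\to Y_{n+1}$ with $t_nf_{n+1}g_n=f_n$. The morphisms $f_ng_{n-1}\cdots g_0\colon Y_0\to X_n$ are compatible, so $f_0$ factors through $X_\omega$. Thus $X_\omega\to X_0$ is an epimorphism. The same argument applies starting from any $X_n$.
\end{proof}

\section{Grothendieck categories with exact direct products}

Throughout this section, categories and functors are $k$-linear.

\subsection{Adjoining a point}

We use Artin gluing along a left exact functor, a standard construction from \cite[Expos\'e~IV, 9.5]{SGA4}. The point is to choose the functor so that the glued category has a projective generator.

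\begin{Setting}\label{set:glue}
Let $\cG$ be a Grothendieck category satisfying Ab4*.
\begin{enumerate}
\item Choose a generator $P_0$ and projective effacements $t_n\colon P_{n+1}\to P_n$ for $n\ge0$. Put $P:=\varprojlim_nP_n$. The projections $\pi_n\colon P\to P_n$ are epimorphisms by Proposition~\ref{prop:effacement}. Their kernels form a chain $K_0\supset K_1\supset\cdots$.
\item Since $t_n$ is projective, there is $s_n\colon P_{n+1}\to P$ with $\pi_ns_n=t_n$. The endomorphism $e_n:=s_n\pi_{n+1}$ of $P$ satisfies
\begin{equation}\label{eq:units}
\pi_ne_n=\pi_n\quad\text{and}\quad e_n|_{K_{n+1}}=0.
\end{equation}
\item Define left exact functors $\Psi,\Phi\colon\cG\to\Mod k$ by
\[
\Psi(M):=\varinjlim_n\Hom(P_n,M),\qquad\Phi(M):=\varinjlim_n\Hom(K_n,M).
\]
We identify $\Psi(M)$ with the set of morphisms $P\to M$ that vanish on some $K_n$. It is the kernel of the restriction map $\rho\colon\Hom(P,M)\to\Phi(M)$.
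\item Let $\cH$ be the category of triples $(M,N,\theta)$ with $M\in\cG$, $N\in\Mod k$, and $\theta\colon N\to\Phi(M)$ a $k$-linear map. A morphism $(M,N,\theta)\to(M',N',\theta')$ is a pair $(f\colon M\to M',\ g\colon N\to N')$ with $\Phi(f)\theta=\theta'g$. Denote the two projections by $Q\colon\cH\to\cG$ and $\nu\colon\cH\to\Mod k$.
\item Let $\tP:=(P,k,\theta_0)\in\cH$, where $\theta_0(1):=\rho(1_P)$.
\end{enumerate}
\end{Setting}

\begin{Lemma}\label{lem:germs}
The map $\rho$ is surjective for every $M$. The functor $\Psi$ is exact, and $\Psi(M)\ne0$ for $M\ne0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:units}, $1-e_n$ induces a morphism $r_n\colon P\to K_n$ whose restriction to $K_{n+1}$ is the inclusion. So the class of $f\colon K_n\to M$ in $\Phi(M)$ equals $\rho(fr_n)$.

If $M\to M'$ is an epimorphism and $f\colon P_n\to M'$ is a morphism, then $ft_n$ is projective and lifts to $M$. Hence $\Psi$ is exact. Finally, $\Psi(M)$ contains $\Hom(P_0,M)$, and $P_0$ is a generator.
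\end{proof}

\begin{Proposition}\label{prop:glue}
$\cH$ is a Grothendieck category with projective generator $\tP$. The functor $Q$ is a quotient functor with an exact left adjoint, and $\Ker Q\simeq\Mod k$.
\end{Proposition}

\begin{proof}
Since $\Phi$ is left exact, finite limits in $\cH$ exist and are computed componentwise. The same holds for colimits, the structure map being
\[
\operatorname{colim}N_i\to\operatorname{colim}\Phi(M_i)\to\Phi(\operatorname{colim}M_i).
\]
A morphism is invertible if both components are. Hence $\cH$ is a cocomplete abelian category with exact direct limits, and $Q$ and $\nu$ are exact.

For $X=(M,N,\theta)$ we have
\[
\Hom(\tP,X)=\{(f,y)\in\Hom(P,M)\times N\mid\rho(f)=\theta(y)\}.
\]
As $\rho$ is surjective, we obtain a natural exact sequence
\begin{equation}\label{eq:hom}
0\to\Psi(QX)\to\Hom(\tP,X)\to\nu(X)\to0.
\end{equation}
The two outer functors are exact, and they do not both vanish on a nonzero object. Thus $\Hom(\tP,-)$ is exact and annihilates no nonzero object. This means that $\tP$ is a projective generator.

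The fully faithful functors $M\mapsto(M,0,0)$ and $M\mapsto(M,\Phi(M),1)$ are respectively left and right adjoint to $Q$, and the first is exact. The kernel of $Q$ consists of the objects $(0,N,0)$.
\end{proof}

\begin{Remark}
The left adjoint identifies $\cG$ with $\Ker\nu$. So $\cG$ is also a localizing subcategory of $\cH$, with quotient category $\Mod k$.
\end{Remark}

\subsection{Admissible triples}

\begin{Definition}\label{def:triple}
An \emph{admissible triple} $(R,I,\kF)$ consists of a $k$-algebra $R$, a two-sided ideal $I$ with $I^2=I$, and a Gabriel filter $\kF$ of $R$, such that every $\ka\in\kF$ has the following properties:
\begin{enumerate}[label=(\alph*)]
\item $\ka$ contains a member of $\kF$ of the form $\bigoplus_{e\in E}eR$, where $E$ is a set of pairwise orthogonal idempotents.
\item $I/\ka I$ is $\kF$-torsion.
\end{enumerate}
We denote by $\cX(I,\kF)\subset\Mod R$ the full subcategory of modules $M$ such that $MI$ is $\kF$-torsion.
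\end{Definition}

\begin{Lemma}\label{lem:triple}
For an admissible triple, $\cX:=\cX(I,\kF)$ is localizing and $(\Mod R)/\cX$ satisfies Ab4*.
\end{Lemma}

\begin{proof}
Clearly $\cX$ is closed under submodules, quotients, and direct sums, and it contains $R/I$ and all $\kF$-torsion modules. Suppose that $M'\subset M$ and that $M',M/M'\in\cX$. For $m\in M$ and $x\in I$, there is $\ka\in\kF$ with $mx\ka\subset M'$. Then $mx\ka I$ is $\kF$-torsion, and so is $mxI/mx\ka I$ by (b). Hence $MI=MI^2$ is $\kF$-torsion. Thus $\cX$ is localizing.

Let $F\colon\Mod R\to(\Mod R)/\cX$ be the quotient functor and $\eta\colon R\to F_*FR$ the unit. For $x\in I$, let $\ell_x\colon R\to R$ be left multiplication by $x$. We claim that $F(\ell_x)$ is projective. Let $p\colon Y\to FR$ be an epimorphism. The cokernel of $F_*p$ belongs to $\cX$, so the class of $\eta(1)x$ in it is annihilated by some $\ka\in\kF$. By (a), we may take $\ka$ to be a projective module. Then $\eta\ell_x|_{\ka}$ lifts to $F_*Y$. By adjunction, the composite of $F\ka\to FR$ with $F(\ell_x)$ factors through $p$. Since $R/\ka\in\cX$, the morphism $F\ka\to FR$ is invertible, and the claim follows.

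As $R/I\in\cX$, the morphisms $F(\ell_x)$ together define a projective effacement $(FR)^{(I)}\to FR$. Every object is a quotient of a direct sum of copies of $FR$, so every object has a projective effacement. Now apply Proposition~\ref{prop:effacement}.
\end{proof}

We next construct an admissible triple from a given category.

\begin{Setting}\label{set:ring}
We keep Setting~\ref{set:glue} and add the following notation.
\begin{enumerate}
\item Let $\kappa$ be an infinite regular cardinal such that $\tP$ is $\kappa$-presentable. A subset of $\kappa$ is called \emph{small} if its cardinality is less than $\kappa$. Put $W:=\tP^{(\kappa)}$, with inclusions $\iota_\alpha$ and projections $\pr_\alpha$. For $S\subset\kappa$, let $p_S\in\End(W)$ be the projection onto $\tP^{(S)}$. We write $p_\alpha:=p_{\{\alpha\}}$.
\item Let $R$ be the set of all $r\in\End(W)$ such that for every small $S$, there is a small $T$ with $p_Sr=p_Srp_T$. This is a subalgebra. It contains every $r\in\End(W)$ such that $r=rp_T$ for some small $T$.
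\item Let $I$ be the set of all $r\in R$ such that $\nu(r)=0$ and $r=rp_S$ for some small $S$. By the definition of $R$, it is a two-sided ideal.
\item We have $p_0Rp_0=\End(\tP)$ and $Rp_0=\Hom(\tP,W)$. By Remark~\ref{rem:quotient}, we obtain a quotient functor
\[
F\colon\Mod R\to\Mod\End(\tP)\to\cH.
\]
It sends $R$ to $W$, and left multiplication by $r$ to $r$. Hence it sends a right ideal $\ka$ to the subobject $\sum_{a\in\ka}\Img a$ of $W$.
\item Let $\cT\subset\Mod R$ consist of the modules $M$ such that $FM=0$ and each $m\in M$ satisfies $m(1-p_S)=0$ for some small $S$. Since $(1-p_S)(1-p_T)=1-p_{S\cup T}$, it is a localizing subcategory. Let $\kF$ be its Gabriel filter.
\end{enumerate}
\end{Setting}

\begin{Lemma}\label{lem:orthogonal}
A right ideal $\ka$ belongs to $\kF$ if and only if $\sum_{a\in\ka}\Img a=W$ and $1-p_S\in\ka$ for some small $S$. Every such $\ka$ has property \textup{(a)} of Definition~\ref{def:triple}.
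\end{Lemma}

\begin{proof}
The two conditions are clearly necessary. Conversely, assume they hold. Then $F(R/\ka)=0$. Given $r\in R$, choose a small $T$ with $p_Sr(1-p_T)=0$. Then $r(1-p_T)=(1-p_S)r(1-p_T)\in\ka$. Hence $R/\ka\in\cT$.

Let $\ka$ and $S$ be as in the statement. Since $1-p_S\in\ka$, we have $p_S\ka\subset\ka$. The images of the morphisms $p_Sa\iota_\beta$, for $a\in\ka$ and $\beta<\kappa$, have sum $\tP^{(S)}$. This object is $\kappa$-presentable, so fewer than $\kappa$ of them suffice. Index these by a small set $T$ disjoint from $S$, and write them as $p_Sa_\alpha\iota_{\beta(\alpha)}$ for $\alpha\in T$. Define $g\in\End(W)$ by
\[
g\iota_\alpha:=p_Sa_\alpha\iota_{\beta(\alpha)}\quad(\alpha\in T),\qquad g\iota_\alpha:=0\quad(\alpha\notin T).
\]
Then $g=p_Sgp_T\in R$. We have $gp_\alpha\in\ka$ for all $\alpha$, because $gp_\alpha=(p_Sa_\alpha)(\iota_{\beta(\alpha)}\pr_\alpha)$ for $\alpha\in T$. Since $g$ maps $\tP^{(T)}$ onto the projective object $\tP^{(S)}$, there is $h=p_Thp_S\in R$ with $gh=p_S$.

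As $S$ and $T$ are disjoint, $g^2=h^2=0$. So $u:=(1+g)(1-h)$ is a unit of $R$, and
\[
p_Su=(p_S+g)(1-h)=p_S+g-gh=g.
\]
Consequently $up_\alpha=gp_\alpha+(1-p_S)up_\alpha\in\ka$ for all $\alpha$. The idempotent $1-p_{S\cup T}$ belongs to $\ka$ and commutes with $u$. Therefore
\[
E:=\{1-p_{S\cup T}\}\cup\{up_\alpha u^{-1}\mid\alpha\in S\cup T\}
\]
is a set of pairwise orthogonal idempotents in $\ka$, and their images have sum $W$. By the first assertion, the right ideal generated by $E$ belongs to $\kF$.
\end{proof}

\begin{Lemma}\label{lem:presentation}
$(R,I,\kF)$ is an admissible triple, and $(\Mod R)/\cX(I,\kF)\simeq\cG$.
\end{Lemma}

\begin{proof}
Let $x\in I$, and take a small $S$ with $x=xp_S$. For $\alpha\in S$, we have $\nu(x\iota_\alpha)=0$, so by \eqref{eq:hom} the morphism $Q(x\iota_\alpha)$ factors through some $\pi_{n(\alpha)}$. By \eqref{eq:units}, the pair $d_\alpha:=(e_{n(\alpha)},0)$ is an endomorphism of $\tP$ with $x\iota_\alpha d_\alpha=x\iota_\alpha$. Let $d$ be the diagonal endomorphism of $W$ with entries $d_\alpha$ for $\alpha\in S$ and zero elsewhere. Then $d\in I$ and $x=xd$.

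It follows that $I^2=I$ and that $\ka\cap I=\ka I$ for every right ideal $\ka$. Thus $I/\ka I$ embeds into $R/\ka$, which gives property (b). Property (a) is Lemma~\ref{lem:orthogonal}.

The subobject $FI=\sum_{x\in I}\Img x$ of $W$ is annihilated by $\nu$. For every $f\colon P_0\to QW$, the endomorphism $(f\pi_0,0)\pr_0$ of $W$ belongs to $I$. Since $P_0$ is a generator, we get $FI=(QW,0,0)$.

For a module $M$, choose an epimorphism $R^{(A)}\to M$. Then $MI$ is the image of $I^{(A)}$. So $F(MI)$ is the image of $(QW,0,0)^{(A)}$ under the epimorphism $W^{(A)}\to FM$, that is,
\[
F(MI)=(QFM,0,0).
\]
Each element of $MI$ is annihilated by $1-p_S$ for some small $S$. Hence $MI\in\cT$ if and only if $QFM=0$. Therefore $\cX(I,\kF)$ is the kernel of the quotient functor $QF\colon\Mod R\to\cG$.
\end{proof}

\subsection{The structure theorem}

\begin{Theorem}[Theorem~\ref{intro:structure}]\label{thm:structure}
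For a Grothendieck category $\cG$, the following are equivalent:
\begin{enumerate}
\item $\cG$ satisfies Ab4*.
\item $\cG\simeq\cH/\cX$ for a Grothendieck category $\cH$ with a projective generator and a bilocalizing subcategory $\cX\subset\cH$.
\item There are a Grothendieck category $\cH$ with a projective generator and colimit-preserving functors $L\colon\cG\to\cH$ and $Q\colon\cH\to\cG$ with $QL\cong1_{\cG}$.
\item $\cG\simeq(\Mod R)/\cX(I,\kF)$ for an admissible triple $(R,I,\kF)$.
\end{enumerate}
In \textup{(2)}, one can always arrange that $\cX\simeq\Mod k$.
\end{Theorem}

\begin{proof}
(1)$\Rightarrow$(2), with $\cX\simeq\Mod k$: This is Proposition~\ref{prop:glue}.

(2)$\Rightarrow$(3): Take the quotient functor and its left adjoint.

(3)$\Rightarrow$(1): For $X\in\cG$, choose an epimorphism $f\colon P'\to LX$ with $P'$ projective. If $p\colon Y\to X$ is an epimorphism, then so is $Lp$, and $f$ factors through it. Applying $Q$, we see that the epimorphism $QP'\to QLX\cong X$ factors through $p$. It is therefore a projective effacement, and Proposition~\ref{prop:effacement} applies.

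(1)$\Leftrightarrow$(4): These are Lemmas~\ref{lem:presentation} and~\ref{lem:triple}.
\end{proof}

\begin{Remark}
If $\cH$ in (3) is required to be a module category, one obtains exactly the categories satisfying Ab6 and Ab4*. These are also the dualizable ones, by work of Kanda \cite{Kan24} and Stefanich \cite{Stef23}.
\end{Remark}

The tensor product $\boxtimes_k$ of locally presentable $k$-linear categories is functorial for colimit-preserving functors. We use the following description, due to Lowen, Ramos Gonz\'alez, and Shoikhet (\cite[Section~2 and Theorem~5.4]{LRS18}). For $i=1,2$, let $\cG_i$ be a Grothendieck category with generator $U_i$, and put $\Lambda_i:=\End(U_i)$. Then $\cG_1\boxtimes_k\cG_2$ is a Grothendieck category. It is equivalent to the reflective subcategory $\cD\subset\Mod(\Lambda_1\otimes_k\Lambda_2)$ of those modules whose restriction to $\Lambda_i$ lies in the essential image of $\Hom(U_i,-)$ for both $i$.

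\begin{Corollary}\label{cor:tensor}
If Grothendieck categories $\cG_1$ and $\cG_2$ satisfy Ab4*, then so does $\cG_1\boxtimes_k\cG_2$.
\end{Corollary}

\begin{proof}
Suppose first that the generators $U_i$ are projective. Then $\Hom(U_i,-)$ is exact and fully faithful, so its essential image is closed under cokernels. Hence $\cD$ is closed under cokernels, and epimorphisms in $\cD$ are surjective. The reflection of the free module of rank one is then a projective generator of $\cD$.

In general, Theorem~\ref{thm:structure} makes each $\cG_i$ a retract of a Grothendieck category $\cH_i$ with a projective generator. Then $\cG_1\boxtimes_k\cG_2$ is a retract of $\cH_1\boxtimes_k\cH_2$, which has a projective generator by the first paragraph. Apply Theorem~\ref{thm:structure} again.
\end{proof}

\section{Existence of projective objects}

In this section we show that $\tau(X)=\tr(X)$. No exactness of direct products is assumed.

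\begin{Setting}\label{set:long}
Let $\cC$ and $\cU$ be as in Setting~\ref{set:C}, let $X\in\cC$, and let $\lambda$ be an infinite regular cardinal. We will specify $\cU$ and $\lambda$ below. Define a continuous inverse system $(X_\xi)_{\xi\le\lambda}$ by putting $X_0:=X$ and choosing each $t_\xi\colon X_{\xi+1}\to X_\xi$ by Lemma~\ref{lem:step}. Let $q_\xi\colon X_\lambda\to X_\xi$ be the projection.

For $\xi<\lambda$, the morphism $q_\xi$ is a tower morphism and factors through $t_\xi$. Hence $\Img q_\xi=\tau(X_\xi)$. Since $X_{\xi+1}\to\tau(X_\xi)$ is projective, we have:
\begin{equation}\label{eq:lift}
\text{$t_\xi$ is a projective morphism, and it factors through $q_\xi$.}
\end{equation}
\end{Setting}

\subsection{Abelian categories}

The following lemma adapts a classical criterion for the projectivity of a countable direct limit of free modules; see \cite{RG71} and \cite{Whi80}. Here only the transition morphisms are assumed to be projective.

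\begin{Lemma}\label{lem:telescope}
Let $a_n\colon W_n\to W_{n+1}$, $n\ge0$, be projective morphisms in a cocomplete abelian category. Assume that there are morphisms $b_n\colon W_{n+2}\to W_{n+1}$ with $a_n=b_na_{n+1}a_n$. Then $\varinjlim_nW_n$ is projective.
\end{Lemma}

\begin{proof}
Let $M\to N$ be an epimorphism with kernel $K$, and let $f_n\colon W_n\to N$ satisfy $f_n=f_{n+1}a_n$. Each $f_n$ is projective, so it has a lift $g_n\colon W_n\to M$. The difference $g_{n+1}a_n-g_n$ belongs to $H_n:=\Hom(W_n,K)$.

The assumption gives $H_{n+1}a_n=H_{n+2}a_{n+1}a_n$ for all $n$. By induction, the image of $H_m\to H_n$ is independent of $m>n$. So the inverse system of abelian groups $(H_n)$ satisfies the Mittag-Leffler condition, and $\varprojlim^1H_n=0$. Thus there are $h_n\in H_n$ with $h_{n+1}a_n-h_n=g_{n+1}a_n-g_n$. The morphisms $g_n-h_n$ are compatible lifts of the $f_n$.
\end{proof}

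\begin{Setting}\label{set:abelian}
Assume that $\cC$ is abelian. Choose a generator $V$ and an infinite cardinal $\kappa$ such that $V$ is $\kappa^+$-presentable. Put $U:=V^{(\kappa)}$ and $\Lambda:=\End(U)$. Then $U$ is $\kappa^+$-presentable, and $U^{(B)}\cong U$ whenever $0<|B|\le\kappa$. Hence, for a nonempty set $A$, every morphism $U\to U^{(A)}$ factors through a split monomorphism $U\to U^{(A)}$.

Apply Setting~\ref{set:long} with $\cU:=\{U\}$ and $\lambda>|\Lambda|$. For $x\colon U\to X_\lambda$ and $\xi<\lambda$, define left ideals of $\Lambda$ by
\[
c_\xi(x):=\{\varphi q_\xi x\mid\varphi\in\Hom(X_\xi,U)\},\qquad c(x):=\bigcup_{\xi<\lambda}c_\xi(x).
\]
The $c_\xi(x)$ increase with $\xi$. As $\lambda$ is regular and greater than $|\Lambda|$, we have $c_\xi(x)=c(x)$ for all sufficiently large $\xi<\lambda$.
\end{Setting}

\begin{Lemma}\label{lem:content}
For every $x\colon U\to X_\lambda$, there are a projective morphism $a\in\Lambda$ and a morphism $y\colon U\to X_\lambda$ such that
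\[
c(x)=\Lambda a,\qquad a\in c(y)a,\qquad q_0ya=q_0x.
\]
\end{Lemma}

\begin{proof}
Choose $\xi<\lambda$ with $c_\xi(x)=c(x)$. The object $X_{\xi+1}$ is a nonempty direct sum of copies of $U$. So $q_{\xi+1}x=ia$ for some $a\in\Lambda$ and a split monomorphism $i\colon U\to X_{\xi+1}$. Since $i$ splits, $c(x)=c_{\xi+1}(x)=\Lambda a$. In particular $a\in c_\xi(x)$. Every element of $c_\xi(x)$ factors through $t_\xi$, so $a$ is projective.

By \eqref{eq:lift}, there is $y\colon U\to X_\lambda$ with $q_\xi y=t_\xi i$. Then
\[
q_\xi ya=t_\xi q_{\xi+1}x=q_\xi x.
\]
This gives $q_0ya=q_0x$, and also $a\in c_\xi(x)=c_\xi(y)a\subset c(y)a$.
\end{proof}

\begin{Lemma}\label{lem:abelian}
For every $x\colon U\to X_\lambda$, the morphism $q_0x$ factors through a projective object.
\end{Lemma}

\begin{proof}
Put $x_0:=x$. Applying Lemma~\ref{lem:content} repeatedly, we obtain $x_n\colon U\to X_\lambda$ and projective morphisms $a_n\in\Lambda$ such that
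\[
a_n\in c(x_{n+1})a_n=\Lambda a_{n+1}a_n\quad\text{and}\quad q_0x_{n+1}a_n=q_0x_n.
\]
By Lemma~\ref{lem:telescope}, the direct limit of $U\xrightarrow{a_0}U\xrightarrow{a_1}\cdots$ is projective. The morphisms $q_0x_n$ define a morphism from it to $X$, through which $q_0x$ factors.
\end{proof}

\subsection{Topoi}

Lemma~\ref{lem:telescope} relies on subtraction. In a topos we produce an idempotent instead, using the Erd\H{o}s--Rado theorem \cite{ER56} in the following form. If $\mu$ is an infinite cardinal and the two-element subsets of a set of cardinality $(2^\mu)^+$ are colored with at most $\mu$ colors, then there are three elements all of whose pairs have the same color.

\begin{Setting}\label{set:topos}
Assume that $\cC$ is a Grothendieck topos with generating set $\cU$. Let $\kappa$ be an infinite cardinal bounding the number of subobjects of each $U\in\cU$. Let $\cZ$ be a set of representatives for the isomorphism classes of coproducts of at most $\kappa$ members of $\cU$. Choose an infinite cardinal $\mu$ that bounds both
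\begin{itemize}
\item the number of morphisms $U\to Z$ with $U\in\cU$ and $Z\in\cZ$, and
\item the number of triples $(Z,D,e)$ with $Z\in\cZ$, $D$ a subobject of $Z$, and $e\colon D\to Z$.
\end{itemize}
Apply Setting~\ref{set:long} with $\lambda:=(2^\mu)^+$.
\end{Setting}

\begin{Lemma}\label{lem:topos}
For every $U\in\cU$ and $x\colon U\to X_\lambda$, the morphism $q_0x$ factors through a projective object.
\end{Lemma}

\begin{proof}
Let $\xi<\lambda$ be a successor ordinal, so that $X_\xi$ is a coproduct of members of $\cU$. The inverse images of the summands under $q_\xi x$ are pairwise disjoint and cover $U$. At most $\kappa$ of them are nonempty. Hence $q_\xi x$ factors through a morphism $w_\xi\colon U\to Z_\xi$, where $Z_\xi\subset X_\xi$ is a subcoproduct that we identify with a member of $\cZ$. There is a set of $\lambda$ successor ordinals on which $(Z_\xi,w_\xi)$ has a constant value $(Z,w)$.

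For $\xi<\eta$ in this set, let $D_{\xi\eta}\subset Z_\eta=Z$ be the inverse image of $Z_\xi$ under $Z_\eta\to X_\xi$. It is a complemented subobject, and the transition morphism restricts to $e_{\xi\eta}\colon D_{\xi\eta}\to Z$. By the Erd\H{o}s--Rado theorem, there are $\xi<\eta<\zeta$ such that
\[
(D_{\xi\eta},e_{\xi\eta})=(D_{\eta\zeta},e_{\eta\zeta})=(D_{\xi\zeta},e_{\xi\zeta})=:(D,e).
\]
The morphism $w$ factors through $D$, and $ew=w$.

Put $C:=e^{-1}(D)$, a complemented subobject of $Z$. The transition morphism $X_\zeta\to X_\xi$ is the composite of the other two, so $ee=e$ on $C$. It follows that $e(C)\subset C$. Thus $e|_C$ is an idempotent endomorphism of $C$. Let $T$ be its image. Since $ew=w$, the morphism $w$ factors through $T$, and hence so does $q_0x$.

It remains to show that $T$ is projective. Let $Y\to C$ be an epimorphism. Regard $C$ as a subobject of $X_\xi$, with complement $C'$. The transition morphism $X_\eta\to X_\xi$ is projective by \eqref{eq:lift}, so it lifts along the epimorphism $Y\amalg C'\to X_\xi$. Restricting this lift to $C\subset X_\eta$ gives a lift of $e|_C$ to $Y$. So $e|_C$ is a projective morphism. The identity of $T$ factors through it, and therefore $T$ is projective.
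\end{proof}

\subsection{The criterion for enough projectives}

\begin{Theorem}[Theorem~\ref{intro:projective}]\label{thm:projective}
Let $\cC$ be a locally presentable abelian category or a Grothendieck topos. Then $\tr(X)=\tau(X)$ for every $X\in\cC$. In particular, $\cC$ has enough projectives if and only if every tower morphism is an epimorphism.
\end{Theorem}

\begin{proof}
Lemma~\ref{lem:tower}~(4) gives $\tr(X)\subset\tau(X)$. In Setting~\ref{set:abelian} or~\ref{set:topos}, the subobject $\tau(X)=\Img q_0$ is the union of the images of the morphisms $q_0x$, where $U\in\cU$ and $x\colon U\to X_\lambda$. These images lie in $\tr(X)$ by Lemmas~\ref{lem:abelian} and~\ref{lem:topos}.

Coproducts of projective objects are projective. So $\cC$ has enough projectives if and only if $\tr(X)=X$ for all $X$, and the last assertion follows.
\end{proof}

\begin{Remark}
A topos is \emph{replete} in the sense of Bhatt and Scholze \cite[Section~3]{BS15} if the condition holds for towers of length $\omega$. They deduce repleteness from the existence of enough weakly contractible objects. Theorem~\ref{thm:projective} gives a converse for the transfinite condition, with no coherence requirement on the projective objects.
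\end{Remark}

For rings, we obtain a description of the trace ideals of projective modules in terms of inverse limits.

\begin{Corollary}
For an idempotent ideal $I$ of a ring $R$, the following are equivalent:
\begin{enumerate}
\item $I$ is the trace of a projective right $R$-module.
\item Whenever $(M_\xi)_{\xi\le\lambda}$ is a continuous inverse system in $\Mod R$ and $I$ annihilates the cokernel of each $M_{\xi+1}\to M_\xi$, it also annihilates the cokernel of $M_\lambda\to M_0$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $Q\colon\Mod R\to\cG$ be the quotient functor with kernel $\Mod(R/I)$. By \cite[Theorem~5.7]{MPSV25}, condition (1) means that $\cG$ has a projective generator. The kernel is bilocalizing, so both $Q$ and $Q_*$ preserve limits. Hence $Q$ sends each system as in (2) to a tower, and every tower arises in this way from its image under $Q_*$. Thus (2) says that all tower morphisms in $\cG$ are epimorphisms.
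\end{proof}

Finally, we show that Theorem~\ref{thm:projective} needs towers of all lengths. We use Roos' example \cite[Example~4.2]{Roo06} with a larger value group.

\begin{Example}\label{ex:length}
Fix an ordinal $\lambda>0$. Every ordinal embeds into an ordered field, so there is an ordered field $\Gamma$ with a strictly increasing family $(\gamma_\xi)_{\xi\le\lambda}$ such that $\gamma_0=0$ and $\gamma_\lambda=1$. Let $R$ be the valuation ring of Hahn series in $z$ over a field, with exponents in $\Gamma_{\ge0}$. Its maximal ideal $I$ is generated by the $z^\delta$ with $\delta>0$, and it is idempotent. Let $Q\colon\Mod R\to\cG$ be the quotient functor with kernel $\Mod(R/I)$, and let $L$ be its left adjoint. The category $\cG$ is nonzero.

If $P\in\cG$ is projective, then $LP$ is projective, hence free by Kaplansky's theorem \cite{Kap58}. Since $\Hom(LP,R/I)=0$, we get $LP=0$, and so $P=0$.

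On the other hand, let $(X_\xi)_{\xi\le\lambda}$ be a tower in $\cG$ and put $M_\xi:=Q_*X_\xi$. This system is continuous, and $M_\xi I$ lies in the image of $M_{\xi+1}$. Given $m_0\in M_0$ and $\delta>0$, we construct $m_\eta\in M_\eta$ whose image in $M_\xi$ is $m_\xi z^{\delta(\gamma_\eta-\gamma_\xi)}$ for all $\xi\le\eta$. At a successor step, lift $m_\eta z^{\delta(\gamma_{\eta+1}-\gamma_\eta)}$. At a limit step, the prescribed images are compatible and determine $m_\eta$. Then $m_\lambda$ maps to $m_0z^\delta$. Hence $I$ annihilates the cokernel of $M_\lambda\to M_0$.

Thus $X_\lambda\to X_0$ is an epimorphism for every tower of length $\lambda$, although $\cG$ has no nonzero projective object.
\end{Example}

\end{document}
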